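\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\deq}{\stackrel{d}{=}}
\newcommand{\mean}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Simultaneous arrivals without ordering]{Parallel queues and risk models with unordered simultaneous arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $K$ parallel queues with simultaneous Poisson arrivals, and the dual risk model with $K$ books. For ordered service times, Badila, Boxma, Resing and Winands found the transform of the stationary workload vector and wrote this vector as an independent sum. We remove the ordering. For every $K$ and every stable service time law, the workload is the independent sum of a compound geometric vector and the workload of a virtual system in which each arrival skips at least one queue. Its transform is given by a recursion in the number of queues, each step of which is a geometrically convergent series.

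For two queues the decomposition is always complete, and the workload is infinitely divisible. For $K$ queues we give a condition, weaker than ordering, under which both properties hold. For discrete service times this condition is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

The stationary workload of an $M/G/1$ queue is a geometric sum of independent terms. By duality, the same formula gives the survival probability in the Cram\'er--Lundberg model \cite{AA}. When one Poisson stream brings work to $K$ queues at once, or claims to $K$ books, the duality persists but the joint law is much harder to find.

Badila, Boxma, Resing and Winands \cite{BBRW} treated the case in which the service times of each arrival satisfy $B^{(1)}\ge\dots\ge B^{(K)}$. They computed the Laplace--Stieltjes transform (LST) of the workload vector by a recursion in $K$. Their main theorem splits this vector into two independent parts: a workload that is cleared when the smallest queue empties, and the workload of a virtual system fed by the cleared work. Iteration gives $K$ independent terms.

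Kella and Boxma \cite{KB} extended both results to spectrally positive L\'evy input. Related quasi-product forms had been found by D\k{e}bicki, Dieker and Rolski \cite{DDR}. Badila, Boxma and Resing \cite{BBR} considered two books whose claims are correlated with the interarrival times. These extensions all keep the ordering.

Without ordering, the two-queue problem was solved through boundary value problems by Baccelli (in the exchangeable case), De Klein and Cohen \cite{Cohen}. We rely on the account of this work in \cite[Section 6]{BBRW}. The solutions require a conformal mapping or a Fredholm equation. Cohen's is the closest to ours, since it expresses the two boundary transforms through $M/G/1$ queues related to hitting points. For general reflected processes, Miyazawa and Zwart \cite{MZ} represent the stationary law through Wiener--Hopf factors of a Markov additive process with a general background space. We know of no decomposition, and no formula in terms of the service time law, for three or more queues with arbitrary service times. That problem is described as apparently intractable in \cite[Section 7]{BBRW}.

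Section \ref{sec:model} introduces the model and proves the decomposition. Section \ref{sec:two} deals with two queues and Section \ref{sec:K} with $K$ queues. Section \ref{sec:other} covers renewal and L\'evy input, and Section \ref{sec:end} lists what remains open. Two lemmas are proved in the Appendix.

The paper has three main contributions.
\begin{enumerate}
\item The decomposition of \cite{BBRW} holds for every $K$ with no ordering, once the system is cleared as soon as \emph{any} queue empties (Theorem \ref{th:decomp}). For $K=2$ this yields three independent terms (Theorem \ref{th:two}).
\item For every $K$ and every service time law, the LST is given by a recursion in the number of queues. It starts from an explicit kernel and comes with geometric error bounds throughout the stability region (Theorem \ref{th:series}).
\item We determine exactly which restrictions on the values of the service time vector guarantee a complete decomposition (Theorem \ref{th:sharp} and Remark \ref{rem:support}).
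\end{enumerate}

\section{The model and its virtual system}\label{sec:model}

Let $[K]=\{1,\dots,K\}$, $Q=[0,\infty)^K$, $Q^\circ=(0,\infty)^K$ and $\one=(1,\dots,1)$. Inequalities, suprema and positive parts of vectors are taken coordinatewise.

Arrivals form a Poisson process $N$ of rate $\lambda$, with interarrival times $A_n$. Independently, they bring i.i.d.\ service time vectors $B_n\deq B\in Q$, with LST $\phi(s)=\mean e^{-s\cdot B}$. After rescaling each coordinate, all servers work at speed $1$. Our only standing assumption is stability:
\[\rho_i:=\lambda\mean B^{(i)}<1,\qquad i\in[K].\]
The net input and its Laplace exponent are
\[Y(u)=\sum_{n\le N(u)}B_n-u\one,\qquad \kappa(s)=s\cdot\one-\lambda(1-\phi(s)).\]
The stationary workload vector, at arbitrary or at arrival epochs, is
\begin{equation}\label{eq:sup}
V\deq\sup_{u\ge0}Y(u)=\sup_{n\ge0}\sum_{k=1}^n(B_k-A_k\one).
\end{equation}
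We write $\psi$ for its LST. By \eqref{eq:sup}, $\prb(V\le x)$ is the probability that $K$ books with initial capitals $x$ all survive. Its Laplace transform is $\psi(s)/(s_1\cdots s_K)$; see \cite[Section 2]{BBRW}. From the Pollaczek--Khinchine formula, $\prb(V^{(i)}=0)=1-\rho_i$ and $V^{(i)}$ has no other atom.

\medskip\noindent\textbf{A random walk identity.}
Let $S_n=\xi_1+\dots+\xi_n$ be any random walk in $\R^K$ whose step law $\mu$ has a finite negative mean in each coordinate. Put
\[M=\sup_{n\ge0}S_n,\qquad \nu=\min\{n\ge1:S_n\notin Q^\circ\},\qquad\gamma=\mean\nu.\]
The time $\nu$ is at most the first weak descending ladder epoch of $S^{(1)}$, so $\gamma<\infty$. Let $\mu^\sharp$ be the law of $S_\nu$. Wald's identity gives $\mean S_\nu=\gamma\mean\xi_1$, so the random walk with step law $\mu^\sharp$ has a finite supremum $M^\sharp$. Finally, let $\tilde M$ have law $G/\gamma$, where
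\[G=\sum_{n\ge0}\prb(n<\nu,\ S_n\in\cdot\,).\]

Identity \eqref{eq:WH} and the record argument below belong to the fluctuation theory of random walks in cones; see Greenwood and Shaked \cite{GS}. We combine them with Lindley's equation.

\begin{lemma}\label{lem:walk}
With independent terms, $M\deq\tilde M+M^\sharp$. The vector $\tilde M$ is a geometric sum of i.i.d.\ vectors in $Q^\circ$.
\end{lemma}

\begin{proof}
Consider the recursion $V_n=(V_{n-1}+\xi_n)^+$, with $V_0\in Q$ independent of the steps. Reversing the steps gives $V_n\deq\max(S_0,\dots,S_{n-1},V_0+S_n)$, which tends to $M$. So the law of $M$ is the only stationary law. Equivalently, it is the only law on $Q$ whose distribution function $F$ satisfies $F=\mu*F$ on $Q$. In the same way, the distribution function $F^\sharp$ of $M^\sharp$ satisfies $F^\sharp=\mu^\sharp*F^\sharp$ on $Q$.

Next,
\begin{equation}\label{eq:WH}
G+\mu^\sharp=\delta_0+\mu*G,
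\end{equation}
because both sides are the expected occupation measure of $S_0,\dots,S_\nu$. The independent sum $\tilde M+M^\sharp$ lies in $Q$ and has distribution function $F=\gamma^{-1}G*F^\sharp$. By \eqref{eq:WH},
\[\gamma(F-\mu*F)=(G-\mu*G)*F^\sharp=F^\sharp-\mu^\sharp*F^\sharp=0\quad\text{on }Q.\]
This proves the first claim.

Call $n\ge0$ a record if $S_n-S_k\in Q^\circ$ for all $0\le k<n$. Reversing the first $n$ steps shows that $G=\sum_n\prb(n\text{ is a record},\,S_n\in\cdot\,)$. If $m$ is a record, then $n>m$ is a record exactly when $S_n-S_k\in Q^\circ$ for $m\le k<n$. The records are therefore renewal epochs, and $G=\sum_{k\ge0}\chi^{*k}$, where $\chi$ is the defective law of the position at the first record after $0$. This measure lives on $Q^\circ$ and has mass $1-1/\gamma$.
\end{proof}

\medskip\noindent\textbf{The decomposition of the workload.}
Under $\prb_x$, let $X(u)=x+Y(u)$. For nonempty $I\subset[K]$ put
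\[T_I=\inf\{u\ge0:X^{(i)}(u)\le0\text{ for some }i\in I\}.\]
Start $X$ from an independent copy of $B$ and define
\[U=X(T_{[K]}),\qquad\kappa^\sharp(s)=s\cdot\one-\lambda(1-\mean e^{-s\cdot U}).\]
Thus $U$ is the work that remains, after an arrival to an empty system, at the first moment when some queue is empty. There are no downward jumps, so $U\in Q$ and at least one coordinate of $U$ is zero. The law of $U$ is computed in Theorem \ref{th:series}.

The \emph{virtual system} has arrival rate $\lambda$ and service time vector $U$. The \emph{modified workload} $\tilde V$ has the stationary law of the chain
\[\tilde V_{n+1}=\begin{cases}\tilde V_n+B_n-A_n\one&\text{if this vector lies in }Q^\circ,\\ 0&\text{otherwise.}\end{cases}\]
From now on $\xi_n=B_n-A_n\one$, so that $\gamma$ is the mean cycle length of this chain.

\begin{theorem}[Work decomposition]\label{th:decomp}
For every $K$ and every stable service time law, the virtual system is stable, with
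\begin{equation}\label{eq:load}
1-\lambda\mean U^{(i)}=\gamma(1-\rho_i),\qquad i\in[K].
\end{equation}
If $V^\sharp$ is its stationary workload, taken independent of $\tilde V$, then
\[V\deq\tilde V+V^\sharp.\]
The vector $\tilde V$ is a geometric sum of i.i.d.\ vectors in $Q^\circ$, and
\begin{equation}\label{eq:tilde}
\mean e^{-s\cdot\tilde V}=\frac{\kappa^\sharp(s)}{\gamma\,\kappa(s)},\qquad\operatorname{Re}s\ge0,
\end{equation}
where the quotient is extended by continuity to the zeros of $\kappa$.
\end{theorem}

\begin{proof}
In Lemma \ref{lem:walk} we have $M\deq V$, and the cycle formula gives $\tilde M\deq\tilde V$. To identify $M^\sharp$, let $X(0)=B_1$ and let $B_{n+1}$ arrive at time $A_1+\dots+A_n$. Then $S_n$ is the position of $X$ just before this time. All coordinates decrease between arrivals, so $A_1+\dots+A_\nu$ is almost surely the first arrival epoch after $T_{[K]}$. By the strong Markov property,
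\[S_\nu=U-A\one,\]
with $A$ exponential of rate $\lambda$ and independent of $U$. Hence $M^\sharp\deq V^\sharp$, and Wald's identity becomes \eqref{eq:load}.

For $s\in Q$ with $s\cdot\one<\lambda$, taking transforms in \eqref{eq:WH} gives
\[\gamma\,\mean e^{-s\cdot\tilde V}\Bigl(1-\frac{\lambda\phi(s)}{\lambda-s\cdot\one}\Bigr)=1-\frac{\lambda\mean e^{-s\cdot U}}{\lambda-s\cdot\one}.\]
Multiply by $s\cdot\one-\lambda$ and continue analytically to obtain \eqref{eq:tilde}.
\end{proof}

\begin{remark}
For ordered service times, queue $K$ always empties first and $U^{(K)}=0$. Theorem \ref{th:decomp} and its iterates then give Theorems 1 and 2 and Corollary 1 of \cite{BBRW}.
\end{remark}

\section{The two-dimensional problem}\label{sec:two}

Let $K=2$. Now $U^{(1)}U^{(2)}=0$, so the virtual system has no simultaneous arrivals at all. Put $\kappa_i(s)=s-\lambda(1-\mean e^{-sU^{(i)}})$. Let $W_i$ be the stationary workload of the $M/G/1$ queue with arrival rate $\lambda$ and service time $U^{(i)}$.

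\begin{theorem}\label{th:two}
For every stable law of $(B^{(1)},B^{(2)})$,
\[(V^{(1)},V^{(2)})\deq(\tilde V^{(1)},\tilde V^{(2)})+(W_1,0)+(0,W_2),\]
with three independent terms. The law of $V$ is compound Poisson, and
\begin{equation}\label{eq:two}
\psi(s,t)=\frac{\kappa_1(s)+\kappa_2(t)}{\gamma\,\kappa(s,t)}\cdot\frac{\gamma(1-\rho_1)s}{\kappa_1(s)}\cdot\frac{\gamma(1-\rho_2)t}{\kappa_2(t)}.
\end{equation}
\end{theorem}

\begin{proof}
The virtual arrivals with $U^{(1)}>0$ and those with $U^{(2)}>0$ form independent Poisson streams. So the two virtual net inputs are independent, and $\kappa^\sharp(s,t)=\kappa_1(s)+\kappa_2(t)$. By \eqref{eq:sup}, $V^\sharp$ has independent coordinates $W_1$ and $W_2$. Theorem \ref{th:decomp} and the Pollaczek--Khinchine formula now give the decomposition and \eqref{eq:two}. Each of the three terms is compound geometric, hence compound Poisson.
\end{proof}

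Since $\tilde V\in Q^\circ\cup\{0\}$ and $\prb(\tilde V=0)=1/\gamma$, we find that $W_1$ has the law of $V^{(1)}$ given $V^{(2)}=0$, and that
\[\prb(V=0)=\gamma(1-\rho_1)(1-\rho_2).\]
In risk terms, $\gamma$ is the factor by which simultaneous claims raise the joint survival probability at zero capital above its value for independent books.

\begin{remark}
By \eqref{eq:tilde}, $\kappa_1(s)+\kappa_2(t)$ vanishes at the zeros of $\kappa$. This is a hitting point identity, and the $M/G/1$ form of the boundary transforms is due to Cohen \cite[Section III.4.9]{Cohen}. Formula \eqref{eq:two} should thus be seen as a probabilistic form of his solution. What we add for $K=2$ is the independent sum, the infinite divisibility, and the series for the law of $U$ below. The independence of the virtual queues has a Brownian analogue: deleting the cone excursions of a positively correlated driftless planar Brownian motion leaves two independent stable processes \cite{DMS}.
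\end{remark}

\section{The $K$-dimensional problem}\label{sec:K}

For $K\ge3$ a virtual arrival may still feed several queues. We first compute the law of $U$ and the transform $\psi$ in full generality. We then ask when the decomposition can be carried to the end.

\medskip\noindent\textbf{The transform of the workload vector.}
Let $\sigma_i$ be Lebesgue measure on the hyperplane $\{x\in\R^K:x_i=0\}$. For nonempty $I\subset[K]$ define
\begin{align*}
Q_I&=\{x\in\R^K:x_i\ge0\text{ for }i\in I\},& H_I(x,\cdot)&=\prb_x(X(T_I)\in\cdot\,),\quad x\in Q_I,\\
F_I(x)&=\prb(V^{(i)}\le x_i\text{ for }i\in I),& m_I&=\sum_{i\in I}F_I\,\sigma_i.
\end{align*}
Kernels act on measures from the right. The law of $U$ is $\mean H_{[K]}(B,\cdot)$.

In the stationary system the mean drift of $e^{-s\cdot V}$ is zero, that is,
\[\sum_is_i\,\mean[e^{-s\cdot V};V^{(i)}>0]=\lambda(1-\phi(s))\psi(s).\]
For $s\in Q^\circ$, Fubini's theorem turns this into
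\begin{equation}\label{eq:balance}
\kappa(s)\psi(s)=\sum_is_i\,\mean[e^{-s\cdot V};V^{(i)}=0]=s_1\cdots s_K\int e^{-s\cdot x}\,m_{[K]}(dx).
\end{equation}
It therefore suffices to find $H_I$ and $m_I$, which we do by induction on $|I|$. We have $m_{\{i\}}=(1-\rho_i)\sigma_i$. The kernel $H_{\{i\}}$ is given by the Kendall--Tak\'acs first passage formula, with the other coordinates carried along.

\begin{lemma}\label{lem:ballot}
If $x_i=0$, then $H_{\{i\}}(x,\cdot)=\delta_x$. If $x_i>0$, put $\Sigma_n=B_1+\dots+B_n$ and $t_n=x_i+\Sigma_n^{(i)}$. Then
\begin{equation}\label{eq:ballot}
H_{\{i\}}(x,D)=\sum_{n\ge0}\frac{\lambda^n}{n!}\,\mean\bigl[x_i\,t_n^{\,n-1}e^{-\lambda t_n};\ x+\Sigma_n-t_n\one\in D\bigr].
\end{equation}
\end{lemma}

The measure $m_I$ records where paths coming from $+\infty$ first meet the boundary of $Q_I$, in the manner of an equilibrium measure in potential theory. This gives the following relation.

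\begin{lemma}\label{lem:flux}
If $\emptyset\ne J\subset I$, then $m_IH_J=m_J$.
\end{lemma}

Both lemmas are proved in the Appendix. The induction step borrows the idea of Schwarz's alternating method. Fix $I$ with $|I|\ge2$ and $i\in I$, and let $J=I\setminus\{i\}$. Define kernels on $Q_I$ by
\begin{gather*}
P(x,D)=H_{\{i\}}(x,D\cap Q_I),\qquad L(x,D)=H_J(x,D\cap\{y_i>0\}),\\
R=\sum_{k\ge0}(LP)^k.
\end{gather*}
Let $\sigma_i^I$ be the restriction of $\sigma_i$ to $Q_I$, and let $m_J^+$ be the restriction of $m_J$ to $\{y_i>0\}$.

\begin{theorem}\label{th:series}
For every $K$ and every stable service time law,
\begin{align}
H_I&=L+(P-LP)\,R\,(\mathrm{Id}-L),\label{eq:H}\\
F_I\,\sigma_i&=\bigl((1-\rho_i)\sigma_i^I-m_J^+P\bigr)R.\label{eq:m}
\end{align}
If $R$ is replaced by its first $n$ terms, the error in \eqref{eq:H} has total variation norm at most $2\rho_i^n$ for every starting point. The error in \eqref{eq:m} is then a measure between $0$ and $\rho_i^n\sigma_i$.

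Summing \eqref{eq:m} over $i\in I$ gives $m_I$. Hence \eqref{eq:balance}--\eqref{eq:m} express $\psi$ and the law of $U$ in terms of $\lambda$ and the law of $B$, in $K-1$ induction steps.
\end{theorem}

\begin{proof}
We first bound $(LP)^n$. Start $X$ at a point $y$ with $y_i=0$. Let $\theta_1<\theta_2<\cdots$ be the successive times at which $X^{(i)}$ comes down to $0$ from above, and put
\[\Theta_k(y,\cdot)=\prb_y(\theta_k<\infty,\ X(\theta_k)\in\cdot\,).\]
From $0$, the coordinate $X^{(i)}$ becomes positive with probability $\rho_i$, and then it returns to $0$ almost surely. So $\Theta_k(y,\cdot)$ has mass $\rho_i^k$. The kernel $\Theta_k$ commutes with translations of the hyperplane, and therefore $\sigma_i\Theta_k=\rho_i^k\sigma_i$.

Now let $y\in Q_I$. The kernel $LP$ runs the path up to a stopping time, keeps it only if $X^{(i)}$ is then positive, and stops it at the next zero of $X^{(i)}$. A path that survives $n$ such rounds thus ends at $\theta_k$ for some $k\ge n$. It follows that $(LP)^n(y,\cdot)$ has mass at most $\rho_i^n$, and that $(LP)^n(y,\cdot)\le\sum_{k\ge n}\Theta_k(y,\cdot)$. Since $F_I\sigma_i\le(1-\rho_i)\sigma_i^I$, we get
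\begin{equation}\label{eq:bound}
(F_I\sigma_i)(LP)^n\le(1-\rho_i)\sum_{k\ge n}\rho_i^k\,\sigma_i=\rho_i^n\sigma_i.
\end{equation}

Let $\alpha$ be either $H_I(x,\cdot)$ or $m_I$. The strong Markov property at $T_I$ and Lemma \ref{lem:flux} give
\begin{equation}\label{eq:known}
H_IP=P,\qquad H_IL=L,\qquad m_IP=(1-\rho_i)\sigma_i^I,\qquad m_IL=m_J^+.
\end{equation}
Write $\alpha=h+h'$, where $h$ is the restriction of $\alpha$ to $\{y_i=0\}$. The measure $h'$ lives on points with $y_i>0$ and $y_j=0$ for some $j\in J$. Hence $hP=h$ and $h'L=h'$, so that
\begin{equation}\label{eq:pair}
\alpha P=h+h'P,\qquad\alpha L=hL+h'.
\end{equation}
Apply $P$ to the second equation and subtract it from the first. All measures involved are locally finite, by \eqref{eq:bound} and \eqref{eq:known}. We obtain $\alpha P-\alpha LP=h-hLP$, and by telescoping
\begin{equation}\label{eq:tele}
(\alpha P-\alpha LP)\sum_{k<n}(LP)^k=h-h(LP)^n.
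\end{equation}

For $\alpha=m_I$ we have $h=F_I\sigma_i$. Then \eqref{eq:bound}, \eqref{eq:known} and \eqref{eq:tele} give \eqref{eq:m} and its error bound. For $\alpha=H_I(x,\cdot)$, the last term of \eqref{eq:tele} has mass at most $\rho_i^n$, so $h=((P-LP)R)(x,\cdot)$. The second equation of \eqref{eq:pair} gives $\alpha=L(x,\cdot)+h-hL$. This is \eqref{eq:H}, and the error bound follows because $L$ is substochastic.
\end{proof}

\begin{remark}
Suppose that $B^{(i)}\le B^{(j)}$ almost surely for all $j\in J$. From a point of $Q_I$ with $y_i=0$ we then have $X^{(i)}(T_J)\le0$. So $L$ vanishes at such points, and only the term $k=0$ of $R$ contributes. This explains why no such series appears in the ordered case.
\end{remark}

\medskip\noindent\textbf{Complete decompositions.}
For nonempty $I\subset[K]$, let $E_I$ be the set of $x\in Q$ with $\{i:x_i>0\}=I$. We call $V$ \emph{completely decomposable} if
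\[V\deq\sum_{I}Z_I,\qquad\text{with independent }Z_I\in E_I\cup\{0\}.\]
The decomposition in \cite[Corollary 1]{BBRW} has this form, with $I=\{1,\dots,j\}$ for $j\in[K]$. So does the one in Theorem \ref{th:two}. Every infinitely divisible law on $Q$ is completely decomposable: its L\'evy measure lives on $Q\setminus\{0\}$ and its drift lies in $Q$, and we distribute both over the sets $E_I$.

\medskip\noindent{\bf Condition (Y).}
The set $[K]$ can be partitioned into groups so that, almost surely, $B$ has positive coordinates in at most one group. Moreover, each group with $m\ge3$ members can be listed as $i_1,\dots,i_m$ so that, almost surely,
\begin{equation}\label{eq:Y}
\min(B^{(i_1)},B^{(i_2)})\ge B^{(i_3)}\ge\dots\ge B^{(i_m)}.
\end{equation}

\begin{theorem}\label{th:sharp}
\textup{(a)} Under \textup{(Y)}, the law of $V$ is compound Poisson and completely decomposable. If there is one group and $K\ge2$, then $V$ is the sum of $K+1$ independent compound geometric vectors.

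\textup{(b)} Suppose that $B$ takes countably many values, that no coordinate of $B$ is almost surely zero, and that no two coordinates are almost surely equal. Then, for each stable arrival rate, the following are equivalent: $V$ is infinitely divisible; $V$ is completely decomposable; \textup{(Y)} holds.
\end{theorem}

The last two hypotheses in (b) only exclude unused or duplicated queues.

\begin{proof}
(a) Different groups have independent inputs, so we may assume that there is one group, with $i_j=j$. If $K=1$, then $U=0$ and $V\deq\tilde V$. The case $K=2$ is Theorem \ref{th:two}.

Let $K\ge3$. The inequalities \eqref{eq:Y} are preserved by sums and by subtracting multiples of $\one$, so $U$ satisfies them. Hence $U^{(K)}=0$, and the first $K-1$ virtual queues form a stable system that again satisfies (Y) with one group. Theorem \ref{th:decomp} splits off one compound geometric term, and induction on $K$ completes the proof.

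(b) It remains to derive (Y) from a complete decomposition $V=\sum_IZ_I$. Let $\mathcal S$ be the set of nonzero values that $B$ takes with positive probability. Let $\Gamma\subset\R$ be the countable additive group generated by their coordinates. Put
\[\Lambda_I=\{x\in E_I:x_i-x_j\in\Gamma\text{ for all }i,j\in I\},\qquad\mathcal I=\{I:\prb(V\in\Lambda_I)>0\}.\]

\emph{Step 1: any two sets in $\mathcal I$ are nested or disjoint.}
A long enough period without arrivals empties the system, so $\prb(V=0)>0$. Hence $\prb(Z_I=0)>0$ for every $I$. The laws of $Z_I$ and of $Z_I+Z_J$, $I\ne J$, are therefore absolutely continuous with respect to the law of $V$. In particular, no coordinate of any $Z_I$ has an atom in $(0,\infty)$.

Let $I\in\mathcal I$. On the event $\{V\in\Lambda_I\}$ we have $Z_J=0$ unless $J\subset I$. If $J\subsetneq I$, choose $j\in J$ and $i\in I\setminus J$. Given all the other terms, the requirement $V^{(j)}-V^{(i)}\in\Gamma$ confines $Z_J^{(j)}$ to a countable set. So $Z_J=0$ almost surely on this event as well. We conclude that $\prb(Z_I\in\Lambda_I)>0$.

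Suppose that $I,J\in\mathcal I$ and that there are $i\in I\setminus J$, $j\in J\setminus I$ and $k\in I\cap J$. With positive probability $Z_I\in\Lambda_I$ and $Z_J\in\Lambda_J$. By absolute continuity, the event
\[V^{(i)},V^{(j)},V^{(k)}>0,\qquad V^{(i)}+V^{(j)}-V^{(k)}\in\Gamma\]
has positive probability. But in \eqref{eq:sup}, each positive coordinate of $V$ is congruent modulo $\Gamma$ to $-e_n$ for some arrival epoch $e_n=A_1+\dots+A_n$, $n\ge1$. So this event forces $e_a+e_b-e_c\in\Gamma$ for some $a,b,c\ge1$. Each such expression is a nonzero linear form in the arrival epochs, since its coefficients sum to $1$. It therefore has a density, and the event has probability zero. This is a contradiction.

\emph{Step 2: some members of $\mathcal I$.}
By a level set of $y\in Q$ we mean a nonempty set $\{i:y_i>a\}$ with $a\ge0$. Let $p\in\mathcal S$ have support $C=\{i:p_i>0\}$. Let $q_1,\dots,q_n\in\mathcal S$, $n\ge0$, be supported in $C$. We claim that each level set $I$ of $y=p+q_1+\dots+q_n$ belongs to $\mathcal I$.

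Choose $0<a<b$ such that $I=\{i:y_i>u\}$ for all $u\in[a,b]$. In the stationary system, the following happens with positive probability. The system is empty at time $-b$. The vector $p$ arrives at a time $-u\in(-b,-a)$. The vectors $q_1,\dots,q_n$ follow within a time shorter than $\min(a,\min_{i\in C}p_i)$. Nothing else arrives in $(-b,0]$. The workload at time $0$ is then $(y-u\one)^+\in\Lambda_I$, which proves the claim.

\emph{Step 3: the groups and their order.}
By Steps 1 and 2, the supports of the points of $\mathcal S$ are pairwise nested or disjoint. They cover $[K]$, so the maximal ones partition $[K]$. We take these as the groups.

Fix a group $C$ and a point $p\in\mathcal S$ with support $C$. Let $\mathcal C$ be the convex hull of the points of $\mathcal S$ supported in $C$. For a convex combination $x=\sum_lw_lq_l$ of such points, put $y_n=p+\sum_l\lfloor nw_l\rfloor q_l$. Then $y_n/n\to x$, so each level set of $x$ is a level set of $y_n$ for large $n$. Thus all level sets of all points of $\mathcal C$ belong to $\mathcal I$.

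Call $x\in\mathcal C$ generic if its coordinates in $C$ are distinct. No two of these coordinates agree on the whole convex set $\mathcal C$, so the generic points are dense in $\mathcal C$.

Suppose that $C'\subset C$ has at least three elements, and that $x_i\ge x_j$ for all $x\in\mathcal C$, $i\in C'$ and $j\in C\setminus C'$. For generic $x$, let $j(x)$ be the index of the smallest coordinate in $C'$. Then $C'\setminus\{j(x)\}$ is a level set of $x$. Two different subsets of $C'$ of size $|C'|-1$ are neither nested nor disjoint. By Step 1, $j(x)$ is therefore the same index $j$ for all generic $x$. By density, $x_i\ge x_j$ for all $x\in\mathcal C$ and $i\in C'$. Starting from $C'=C$ and removing such an index until two remain, we obtain \eqref{eq:Y}.
\end{proof}

For example, if $B$ takes the two values $(1,1,0)$ and $(0,1,1)$, then $V$ is not completely decomposable at any stable arrival rate. So Theorem \ref{th:two} has no unconditional analogue for three queues.

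\begin{remark}\label{rem:support}
No hypothesis of the form ``$B\in D$ almost surely'' can improve on (Y). Let $D\subset Q$ be a set on which no coordinate vanishes identically and no two coordinates coincide. Suppose that no partition and listing makes (Y) true at all points of $D$. There are finitely many partitions and listings, so some finite subset of $D$ has the same three properties. By Theorem \ref{th:sharp}(b), a stable system whose service time law has this finite support is not completely decomposable.
\end{remark}

\section{Relation with other models}\label{sec:other}

\noindent\textbf{Renewal arrivals.}
Lemma \ref{lem:walk} makes no use of the Poisson assumption. It decomposes the stationary waiting time vector whenever the pairs $(A_n,B_n)$ are i.i.d.\ with $\mean B^{(i)}<\mean A<\infty$, with any dependence inside a pair. This includes the setting of \cite{BBR}, for any number of books and without ordering. The virtual walk then has step $S_\nu$. We do not claim that its coordinates have independent suprema.

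\medskip\noindent\textbf{L\'evy input.}
In \cite{KB} all successive differences of the net inputs are nondecreasing. The next result drops the comparison between the two largest inputs.

\begin{corollary}\label{cor:levy}
Let $Y$ be a L\'evy process in $\R^K$ with jumps in $Q$ and a finite negative mean in each coordinate. Assume one of the following.
\begin{itemize}
\item[(i)] $K=2$, and the two Gaussian components have nonnegative covariance.
\item[(ii)] $K\ge3$, and $Y^{(1)}-Y^{(3)}$, $Y^{(2)}-Y^{(3)}$ and $Y^{(j)}-Y^{(j+1)}$, $3\le j<K$, are nondecreasing.
\end{itemize}
Then $V=\sup_{u\ge0}Y(u)$ is infinitely divisible, and hence completely decomposable.
\end{corollary}

\begin{proof}
Let $\mathcal K=Q$ in case (i), and $\mathcal K=\{x\in Q:\min(x_1,x_2)\ge x_3\ge\dots\ge x_K\}$ in case (ii). The jumps of $Y$ lie in $\mathcal K$. Its Gaussian part is a finite sum $\sum_lv_l\beta_l$, with $v_l\in\mathcal K$ and independent standard Brownian motions $\beta_l$. In case (i) this follows from the Cholesky factorization. In case (ii) the Gaussian part is a multiple of $\one$.

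Write $Y(u)$ as $u\,\mean Y(1)$ plus the Gaussian part plus the compensated jumps. Delete the compensated jumps of norm at most $1/n$. Replace $\beta_l(u)$ by $(N_l(n^2u)-n^2u)/n$, where $N_0,N_1,\dots$ are new independent Poisson processes of rate $1$. The result is a compound Poisson process with jumps in $\mathcal K$, plus a drift $d_n$.

For large $c_n>0$ we have $w_n:=d_n+c_n\one\in\mathcal K$. In case (ii) this holds because each listed difference of coordinates of $d_n$ is the drift of the corresponding subordinator plus the mean rate of its deleted jumps. Replace $w_nu$ by $w_nN_0(k_nu)/k_n$, where $k_n=n(1+|w_n|^2)$, and call the resulting process $Y_n$. It has the same mean as $Y$. So $Y_n/c_n$ is the net input of a stable system satisfying (Y), and $\sup_uY_n(u)$ is infinitely divisible by Theorem \ref{th:sharp}(a).

Since $Y_n(1)\to Y(1)$ in law, the processes converge in the Skorokhod topology. Their suprema over any fixed interval $[0,t]$ therefore converge in law. To control later times, write $Y_n=Z+M_n$, where $Z$ consists of $u\,\mean Y(1)$ and the compensated jumps of $Y$ of norm above $1$. Then $Z(u)/u\to\mean Y(1)$ almost surely, and the $M_n$ are centred L\'evy processes with variances bounded in $n$. Kolmogorov's inequality on the intervals $[2^kt,2^{k+1}t]$ gives
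\[\prb\Bigl(\sup_{u\ge t}|M_n(u)|/u>\varepsilon\Bigr)\le\frac{c}{\varepsilon^2t},\]
with $c$ independent of $n$. So the probability that some coordinate of $Y_n$ is positive after time $t$ tends to $0$ as $t\to\infty$, uniformly in $n$. Hence $\sup_uY_n(u)\to V$ in law, and weak limits preserve infinite divisibility.
\end{proof}

\medskip\noindent\textbf{Reflected Brownian motion.}
Let $Y$ be a nondegenerate planar Brownian motion with negative drifts. Then $V$ has the stationary law of orthogonally reflected Brownian motion in the quadrant. This law is infinitely divisible if and only if the correlation is nonnegative.

Sufficiency is Corollary \ref{cor:levy}. For necessity, the L\'evy--Khintchine formula shows that an infinitely divisible law on $Q$ satisfies $\psi(s,t)\ge\psi(s,0)\psi(0,t)$. If the correlation is negative, Slepian's inequality gives $\prb(V\le x)\le\prb(V^{(1)}\le x_1)\prb(V^{(2)}\le x_2)$, and hence the opposite inequality for $\psi$. The coordinates of $V$ would then be independent. This contradicts the product form criterion of Harrison and Williams \cite{HW}, which for orthogonal reflection says that the stationary coordinates are independent only if the covariance matrix is diagonal.

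\section{Conclusions and open problems}\label{sec:end}

Ordered service times are needed neither for the decomposition into a modified and a virtual workload, nor for a recursive computation of the transform. By duality, the same holds for the joint survival probability of $K$ books. Order matters when one asks for a complete decomposition, and (Y) is the exact restriction on the values of $B$ that guarantees one.

Two limitations remain. First, Theorem \ref{th:series} gives nested series of integrals rather than a closed form, and the cost of evaluating them grows quickly with $K$. Second, we proved the necessity of (Y) for an individual service time law only when that law is discrete. We do not know whether a law with a density can violate (Y) and still produce an infinitely divisible workload.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ballot}]
We use Tak\'acs's ballot theorem \cite{Takacs} in the following form. Place finitely many given nonnegative jumps, of total size $b<t$, at independent uniform times in $[0,t]$, and let $Z(u)$ be their sum up to time $u$. Then $\prb(Z(u)<u\text{ for }0<u\le t)=1-b/t$.

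Let $x_i>0$. Up to a null set, exactly $n$ arrivals precede $T_{\{i\}}$ if and only if $N(t_n)=n$ and $X^{(i)}>0$ on $[0,t_n)$. In that case $T_{\{i\}}=t_n$ and $X(T_{\{i\}})=x+\Sigma_n-t_n\one$. Condition on the unordered collection $B_1,\dots,B_n$. The event $N(t_n)=n$ has probability $e^{-\lambda t_n}(\lambda t_n)^n/n!$. Given this event, the ballot theorem applied to the input reversed from time $t_n$ shows that $X^{(i)}>0$ on $[0,t_n)$ with probability $1-\Sigma_n^{(i)}/t_n=x_i/t_n$. Summing over $n$ gives \eqref{eq:ballot}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Extend $Y$ to all $u\in\R$, with stationary independent increments and $Y(0)=0$. Consider $X(u)=x+Y(u)$ under the $\sigma$-finite measure $\mathbf M=dx\otimes\prb$, where $dx$ is Lebesgue measure on $\R^K$. By translation invariance of $dx$ and stationarity of the increments, the law of $X$ under $\mathbf M$ is invariant under time shifts. Every coordinate of $X$ tends to $+\infty$ as $u\to-\infty$, and to $-\infty$ as $u\to\infty$. Hence
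\[\tau_I=\inf\{u\in\R:X^{(i)}(u)\le0\text{ for some }i\in I\}\]
is finite almost everywhere. We claim that
\begin{equation}\label{eq:flux}
\mathbf M(\tau_I\in du,\ X(\tau_I)\in dy)=du\,m_I(dy).
\end{equation}

The vector $\sup_{u\ge0}(-Y(-u))$ has the law of $V$ and is independent of $(Y(u))_{u\ge0}$. So, on $\{\tau_I>0\}$, the path after time $0$ has law $\int F_I(x)\prb_x(\cdot)\,dx$. For a continuous $g\ge0$ with compact support, it follows that
\[a(\delta):=\int_{\{0<\tau_I\le\delta\}}g(X(\tau_I))\,d\mathbf M=\int F_I(x)\,\mean_x[g(X(T_I));T_I\le\delta]\,dx.\]

Let $\delta\downarrow0$. For paths without arrivals in $[0,\delta]$, substitute $x=y+u\one$ with $u=\min_{i\in I}x_i$. The Jacobian is $1$. By right continuity of $F_I$, these paths contribute
\[e^{-\lambda\delta}\sum_{i\in I}\int_0^\delta\!\!\int_{Q_I}F_I(y+u\one)g(y)\,\sigma_i(dy)\,du=\delta\int g\,dm_I+o(\delta).\]
Now fix a path of $Y$ with $k\ge1$ arrivals in $[0,\delta]$, where $\delta\le1$. A contributing $x$ lies in $\operatorname{supp}g-Y([0,\delta])$, which is covered by $k+1$ cubes whose side depends only on $g$. It also satisfies $0\le x_i\le\delta$ for some $i\in I$. These $x$ have volume $O((k+1)\delta)$. Since $\mean[N(\delta)+1;N(\delta)\ge1]=O(\delta)$, such paths contribute $O(\delta^2)$ in total.

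By shift invariance, $a(\delta)=n\,a(\delta/n)$ for every $n$. Letting $n\to\infty$ gives $a(\delta)=\delta\int g\,dm_I$, and shifting the time interval proves \eqref{eq:flux}.

By the strong Markov property, the path after $\tau_I$ is governed by $\prb_{X(\tau_I)}$. This holds on $\{\tau_I>0\}$ by the representation above, and then everywhere by shifting. For $J\subset I$ we have $\tau_J\ge\tau_I$. Using \eqref{eq:flux} for both sets, we get
\begin{align*}
m_J(D)&=\mathbf M(0<\tau_J\le1,\ X(\tau_J)\in D)\\
&=\int m_I(dy)\int_\R\prb_y(0<u+T_J\le1,\ X(T_J)\in D)\,du=(m_IH_J)(D).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Asmussen and H. Albrecher, \emph{Ruin Probabilities}, 2nd ed., World Scientific, 2010.

\bibitem{BBR} E.S. Badila, O.J. Boxma and J.A.C. Resing, Two parallel insurance lines with simultaneous arrivals and risks correlated with inter-arrival times, \emph{Insurance Math. Econom.} 61 (2015), 48--61.

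\bibitem{BBRW} E.S. Badila, O.J. Boxma, J.A.C. Resing and E.M.M. Winands, Queues and risk models with simultaneous arrivals, \emph{Adv. Appl. Probab.} 46 (2014), 812--831. Numbering refers to the preprint arXiv:1211.2193.

\bibitem{Cohen} J.W. Cohen, \emph{Analysis of Random Walks}, IOS Press, 1992.

\bibitem{DDR} K. D\k{e}bicki, A.B. Dieker and T. Rolski, Quasi-product forms for L\'evy-driven fluid networks, \emph{Math. Oper. Res.} 32 (2007), 629--647.

\bibitem{DMS} B. Duplantier, J. Miller and S. Sheffield, Liouville quantum gravity as a mating of trees, \emph{Ast\'erisque} 427 (2021).

\bibitem{GS} P. Greenwood and M. Shaked, Fluctuations of random walk in $\R^d$ and storage systems, \emph{Adv. Appl. Probab.} 9 (1977), 566--587.

\bibitem{HW} J.M. Harrison and R.J. Williams, Brownian models of open queueing networks with homogeneous customer populations, \emph{Stochastics} 22 (1987), 77--115.

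\bibitem{KB} O. Kella and O. Boxma, Synchronized L\'evy queues, \emph{J. Appl. Probab.} 57 (2020); arXiv:1911.03672.

\bibitem{MZ} M. Miyazawa and B. Zwart, Wiener--Hopf factorizations for a multidimensional Markov additive process and their applications to reflected processes, \emph{Stoch. Syst.} 2 (2012), 67--114.

\bibitem{Takacs} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.

\end{thebibliography}
\end{document}
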